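# Max-Leaves Spanning Tree in Regular Graphs: an Explicit Bound for Cubic Graphs and the Threshold for Large Degree

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study how well a spanning tree with the maximum number of leaves (MaxLeaf) can be approximated in $d$-regular graphs. APX-hardness is known for cubic graphs and for the other odd degrees. We show that in cubic graphs it is NP-hard to achieve any ratio above $182/183$. This also improves the bound $244/245$ for general graphs. We prove APX-hardness for every $d\ge 3$, and we determine the threshold asymptotically: unless P=NP, the best achievable ratio is $1-(1+o(1))\ln d/d$. Corresponding bounds follow for Minimum Connected Dominating Set, whose threshold in $d$-regular graphs is $(1+o(1))\ln d$.

## 1 Introduction

In the problem Maximum Leaf Spanning Tree (MaxLeaf) we are given a connected graph, and we seek a spanning tree with as many leaves as possible. An *$\alpha$-approximation algorithm* runs in polynomial time and guarantees a value of at least $\alpha\cdot\mathrm{OPT}$, or at most $\alpha\cdot\mathrm{OPT}$ for a minimization problem. Galbiati, Maffioli and Morzenti [10] proved that MaxLeaf is APX-hard. The strongest explicit bound that we know of is due to Chlebík and Chlebíková [8], who excluded ratios above $244/245$, using graphs of unbounded degree. The ratio $1/2$ of Solis-Oba [18] was recently improved to slightly more than $2/3$ by Zhang and Zhang [20].

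The complementary problem is *Minimum Connected Dominating Set* (MinCDS). It asks for a smallest vertex set that induces a connected subgraph and contains a neighbor of every other vertex. For maximum degree $d$, Ruan et al. [17] achieve the ratio $2+\ln d$, and ratios below $\ln d-O(\ln\ln d)$ are NP-hard to achieve [8, 19]. The graphs in that hardness proof are far from regular.

For *cubic* graphs, Lemke [14] proved that MaxLeaf is NP-hard, and Bonsma and Zickfeld [5] gave a $2/3$-approximation. Bonsma [4] proved APX-hardness, by turning a $(1-\epsilon)$-approximation into a $(1-141\epsilon)$-approximation for Maximum Independent Set in cubic graphs. With the bound $94/95$ for that problem [7], this excludes ratios above $1-1/13395$. Reich [16] proved APX-hardness for $d$-regular graphs of odd degree $d\ge5$. We are not aware of such a result for even $d$.

For large $d$, good approximations follow from extremal bounds. Improving on Caro, West and Yuster [6], Alon [2] gave a deterministic polynomial time algorithm that finds a spanning tree with at most $n(\ln(d+1)+4)/(d+1)$ non-leaves in every connected graph with $n$ vertices and minimum degree at least $d$.

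Let $\alpha_d$ be the supremum of the ratios achievable for MaxLeaf in $d$-regular graphs. Assuming P$\ne$NP, we prove three results.

1. We have $\alpha_3\le 182/183$ (Theorem 6). This holds even for graphs that have a spanning tree with $(1/2-\epsilon)n$ leaves, whereas no cubic graph allows more than $n/2+1$. For cubic MinCDS no ratio below $184/183$ is possible.
2. For every $d\ge3$ the problem is APX-hard, so $\alpha_d<1$ (Theorem 8).
3. There is a constant $C$ such that for all sufficiently large $d$,
$$1-\frac{\ln d+4}{d}\ \le\ \alpha_d\ \le\ 1-\frac{\ln d-C\ln\ln d}{d}.$$
The lower bound comes from Alon's algorithm. The upper bound is new, and holds for bipartite graphs (Theorem 10 and Corollary 11).

So for large degree, comparing a tree with the trivial upper bound $n$ is asymptotically the best that an algorithm can do. We do not determine $\alpha_d$ exactly for any fixed $d$.

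For cubic graphs we measure a tree by its vertices of degree 2, as Lemke did. If there are none, the edges outside the tree form disjoint cycles. Hoffmann-Ostenhof, Noguchi and Ozeki [12] derived parity obstructions from this fact. We use it to express a linear equation modulo 2 by a gadget on seven vertices. The equations come from Karpinski, Lampis and Schmied [13], and as in their reduction to the traveling salesman problem, the equality constraints need no gadgets.

For large degree we start from Feige's reduction to Set Cover [9], with parameters in the range used by Trevisan [19]. We modify it so that the set system is regular and has an exact transversal. The product of this system with its own transpose is then a regular graph in which both sides are hard to dominate.

Section 2 fixes notation, and Section 3 gives the construction for cubic graphs. Sections 4 and 5 translate between spanning trees and assignments, and Section 6 combines the two directions. Section 7 treats every degree $d\ge4$. Sections 8 and 9 prove the bound for large degree.

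## 2 Preliminaries

All graphs are simple. For an edge set $F$, let $d_F(v)$ be the number of edges of $F$ at $v$. We write $[j]=\{1,\dots,j\}$.

The minimum sizes of a dominating set and of a connected dominating set of $G$ are denoted by $\gamma(G)$ and $\gamma_c(G)$. In a connected graph on $n\ge3$ vertices, the non-leaves of a spanning tree form a connected dominating set. Conversely, for every connected dominating set $D$ there is a spanning tree in which all vertices outside $D$ are leaves. The maximum number of leaves is therefore $n-\gamma_c(G)$.

A rooted tree is oriented away from its root. Every other vertex then has exactly one entering arc, called its *in-arc*. In a subtree, at most one vertex has an in-arc that lies outside the subtree, and exactly one does if the subtree avoids the root.

## 3 The Construction of a Weighted MaxLeaf Instance

Following [4], we pass through a weighted problem. Fix $d\ge3$. A *weighted instance* is a connected graph $H$ whose vertices have degree $d$ (*weighted* vertices) or $d-1$ (*unweighted* vertices), with at least one weighted vertex. Let $\ell(T)$ be the number of weighted leaves of a spanning tree $T$, and let $\ell(H)$ be the maximum of $\ell(T)$. For a $d$-regular graph this is the ordinary optimum of MaxLeaf.

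Suppose that $H$ has $2p$ unweighted vertices, and split them into pairs. For every pair $\{s,s'\}$, add a copy of $K_{d+1}$ with one edge $ab$ removed, and add the edges $sa$ and $s'b$. The other $d-1$ vertices of the copy are its *middle* vertices. The result is a connected $d$-regular graph $H^*$ on $|V(H)|+(d+1)p$ vertices.

**Lemma 1** *We have $\ell(H^*)=\ell(H)+dp$. A spanning tree of $H^*$ with $l$ leaves yields in polynomial time a spanning tree of $H$ with at least $l-dp$ weighted leaves.*

*Proof:* Given a spanning tree of $H$, add for every pair the edges $sa$ and $s'b$, and the edges from $a$ to the middle vertices. This keeps all weighted leaves and creates $d$ leaves in every copy.

For the converse we remove the copies one at a time. Let $D$ be a connected dominating set of the current graph, and let $K$ be the vertex set of the copy attached to $s$ and $s'$. Let $G_0$ be the connected graph that remains when $K$ is deleted, and put $D_0=D\setminus K$. We extend $D_0$ to a connected dominating set of $G_0$ that contains $s$ and $s'$ and has at most $|D|-1$ vertices.

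The set $D$ meets $K$, since it dominates the middle vertices. It is not contained in $K$, since $H$ has a vertex other than $s$ and $s'$. By connectivity and symmetry we may assume that $s,a\in D$.

CASE 1: *$D$ contains a path from $s$ to $s'$ through $K$.* Then $|D\cap K|\ge3$. The set $D_0$ dominates $G_0$ and induces at most two components. If there are two, they are at distance at most 3 in $G_0$, so adding at most two vertices connects them.

CASE 2: *There is no such path.* Then $D_0$ is connected and dominates $G_0-s'$. If $s'\in D$, we keep $D_0$. Otherwise the neighbor of $b$ in $D$ is a middle vertex, so $|D\cap K|\ge2$. If $s'$ has a neighbor in $D_0$, we add $s'$. If it has none, then $b\in D$ and $|D\cap K|\ge3$, and we add $s'$ and one of its neighbors in $H$.

Starting with the non-leaves of the given tree, we end with a connected dominating set of $H$ that contains all unweighted vertices and has size at most $|V(H^*)|-l-p$. At least $l-dp$ vertices of $H$ lie outside it, and all of them are weighted. □

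A *hybrid system of order $m$* consists of disjoint cycles, called *wires*, with $21m$ vertices in total, and a partition of these vertices into $9m$ *pairs* and $m$ *triples*. The vertices are variables modulo 2, and the equations are

- $x+y=0$ for every wire edge $xy$,
- $x+y=1$ for every pair $\{x,y\}$,
- $x+y+z=1$ for every triple $\{x,y,z\}$.

Let $u(I)$ be the minimum number of equations of a system $I$ that an assignment violates. The system is *connected* if its equations form a connected hypergraph. The next theorem builds on work of Håstad [11] and of Berman and Karpinski [3].

**Theorem 2 (Karpinski, Lampis and Schmied [13, Theorem 3])** *For every $\epsilon>0$ it is NP-hard to distinguish hybrid systems with $u(I)\le\epsilon m$ from those with $u(I)\ge(1/2-\epsilon)m$. One may assume that $m$ is even, that $I$ is connected, and that every wire has length at least $1/\epsilon$.*

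The last sentence is not stated in [13], but it follows from their construction. They start with a system of Håstad with boundedly many occurrences per variable, and replace each equation by four, so $m$ is even. A variable with $2j$ occurrences then becomes two wires of length $7j$, linked by pairs. Before this, we repeat every equation of Håstad's system a large constant number of times, and then add at most one equation per variable to make the system connected. The added equations are an arbitrarily small fraction of the total, and all wires become long.

**Construction** Let $I$ be a system as in Theorem 2. We build a weighted instance $H$ for $d=3$.

1. Start with the wires.
2. For every pair $\{x,y\}$, add a vertex $s$ and the edges $xs$ and $sy$.
3. For every triple $\{x,y,z\}$, add a *core*. It has seven vertices $c,t_1,t_2,t_3,p_1,p_2,p_3$, and consists of the triangle $p_1p_2p_3$ and the three paths $c\,t_i\,p_i$. Add two more vertices $s_1,s_2$ and the five edges $xs_1$, $s_1t_1$, $ys_2$, $s_2t_2$, $zt_3$.

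A pair or triple, together with the vertices and edges added for it, is a *block*. The edge of a block at a wire vertex is the *tap* of that vertex. The unweighted vertices are those named $s$, $s_1$ and $s_2$. Note that every path in a block between two wire vertices passes through an unweighted vertex.

The graph $H$ is connected. It has $28m$ weighted vertices, $11m$ unweighted vertices and $53m$ edges. By Lemma 1,
$$|V(H^*)|=61m,\qquad \ell(H^*)=\ell(H)+\tfrac{33}{2}m. \tag{1}$$

## 4 Constructing an Assignment from a Spanning Tree

Let $T$ be a spanning tree of $H$, rooted at a wire vertex $r^*$. Put $F=E(H)\setminus E(T)$, so that $|F|=14m+1$. We have $d_F(v)\le2$ for weighted vertices, with equality exactly for leaves, and $d_F(v)\le1$ for unweighted vertices. Call $v$ a *defect* if $d_F(v)=1$, and let $\delta(T)$ be the number of defects. Summing $d_F$ over all vertices gives
$$\ell(T)=14m+1-\tfrac12\delta(T). \tag{2}$$

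A wire vertex is *idle*, an *end*, or *inner* if $T$ contains zero, one, or two of its wire edges, respectively. We first examine a single block.

**Proposition 3** *Let $B$ be a block that contains $e$ ends.*

(i) *The number of defects in $B$ is at least $e$, and is congruent to $e$ modulo 2.*

(ii) *Suppose that $B$ contains neither a defect nor $r^*$, and that no inner vertex of $B$ has its tap as in-arc. Then the equation of $B$ is satisfied by giving idle vertices the value 0 and inner vertices the value 1.*

*Proof:* (i) Let $F_B$ be the set of edges of $B$ that lie in $F$. It contains no wire edges. An end is a defect exactly when its degree in $F_B$ is even, and any other vertex of $B$ is a defect exactly when this degree is odd. This proves the congruence.

Now let $x$ be an end. If its tap is in $T$, then $x$ is a defect. Otherwise the component of $F_B$ containing $x$ is a path starting at $x$. This path cannot pass through an unweighted vertex, so it contains no second wire vertex, and its last vertex is a defect. Different ends lie in different components, so they yield different defects.

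(ii) By (i) there are no ends in $B$. The tap of an idle vertex is its only edge in $T$, and hence is its in-arc. The tap of an inner vertex is in $T$, because the vertex is not a defect, and by assumption it is directed away from that vertex. Both edges at every unweighted vertex of $B$ are in $T$.

If $B$ belongs to a pair, then $s$ has exactly one in-arc. So exactly one of $x,y$ is inner, as required.

Suppose that $B$ belongs to a triple with $j$ inner vertices. All three edges between the core and the rest of $B$ are in $T$, and exactly $j$ of them are directed into the core. So $T$ induces a forest with $j$ components on the core. Let $g$ be the number of core edges in $F$. The core has seven vertices and nine edges, so $j=7-(9-g)=g-2$.

As there are no defects, these $g$ edges form disjoint cycles. There is at least one, since $T$ is acyclic. There is at most one, since every cycle of the core contains at least two of the $p_i$. The cycles of the core have length 3, 5 or 6. A cycle of length 6 has, up to symmetry, the form $c\,t_1p_1p_3p_2t_2$, and it would leave the edge $p_1p_2$ as a component of $T$. So $g\in\{3,5\}$, and $j$ is odd. □

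The idea of the next proof is as follows. Every path of $T$ along a wire accounts for two defects. It can spoil only three equations: one at each end, and one at the vertex where $T$ enters it.

**Lemma 4** *Every spanning tree $T$ of $H$ satisfies $\ell(T)\le 14m+1-\frac13(u(I)-1)$.*

*Proof:* The wire edges of $T$ form disjoint paths. Call those with at least one edge *segments*, and let $\sigma$ be their number. There are $2\sigma$ ends. Give idle vertices the value 0 and inner vertices the value 1. In every block that contains an end, choose the values of the ends so that the equation of the block holds.

The vertices of value 1 in a segment form a subpath, possibly empty, and there are no other vertices of value 1. So at most $2\sigma$ wire equations are violated.

A violated block contains no end. By Proposition 3(ii), it is of at least one of three kinds.

- It contains $r^*$. There is at most one such block.
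- It contains an inner vertex whose tap is its in-arc. Each segment has at most one such vertex, so there are at most $\sigma$ such blocks.
- It contains a defect, and hence at least two by Proposition 3(i). Let $v$ be the number of violated blocks of this kind.

By Proposition 3(i), the blocks with ends contain at least $2\sigma$ defects in total. Thus $\delta(T)\ge2\sigma+2v$, and
$$u(I)\le3\sigma+v+1\le\tfrac32\delta(T)+1.$$
The lemma now follows from (2). □

## 5 Constructing a Spanning Tree from an Assignment

In the other direction, we let the wires of value 1 carry the tree and attach every block to them. Since the wires are long, few components remain to be joined.

**Lemma 5** *If $I$ has $w$ wires, then $\ell(H)\ge14m-29u(I)-2w$.*

*Proof:* Fix an assignment that violates $u=u(I)$ equations. Form a spanning subgraph $T_0$ of $H$ from the following edges:

1. all wire edges whose two vertices have value 1;
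2. both edges of every satisfied pair block;
3. in a triple block with exactly one value 1, all edges except those of the triangle $p_1p_2p_3$;
4. in a triple block with three values 1, all edges except those of the cycle $c\,t_1p_1p_2t_2$.

In a satisfied block, the wire vertices of value 0 and the vertices of the omitted cycle are weighted and have degree 1 in $T_0$. This gives one such vertex for a pair and five for a triple. In total there are at least $14m-5u$.

Every vertex of a satisfied block is connected in $T_0$ to a wire vertex of value 1. In steps 2 and 3 this holds because the chosen edges connect the whole block. In step 4, $t_1$ is connected to $x$, $t_2$ to $y$, and the other core vertices to $z$.

Suppose that $u_1$ wire equations and $u_2$ blocks are violated. The wire vertices of value 1 lie in at most $w+u_1$ components, and a block has at most 12 vertices. So $T_0$ has at most $w+u_1+12u_2\le w+12u$ components.

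Join the components with fewer than $w+12u$ edges of $H$. Each of these destroys at most two vertices of degree 1. Then delete edges on cycles until a tree remains, which destroys none. The tree has at least $14m-5u-2(w+12u)$ weighted leaves. □

## 6 Conclusion of the Proof for Cubic Graphs

**Theorem 6** *For every $\epsilon>0$ it is NP-hard to distinguish connected cubic graphs $G$ on $n$ vertices with $\ell(G)\ge(\frac12-\epsilon)n$ from those with $\ell(G)\le(\frac{91}{183}+\epsilon)n$. Hence cubic MaxLeaf has no $\alpha$-approximation algorithm with $\alpha>182/183$, unless P=NP.*

*Proof:* Apply Theorem 2 with $\epsilon/2$, and let $G=H^*$, so that $n=61m$. There are $w\le21\epsilon m/2$ wires, and in particular $\epsilon m\ge2/21$.

If $u(I)\le\epsilon m/2$, then (1) and Lemma 5 give
$$\ell(G)\ge\tfrac{61}{2}m-\tfrac{29}{2}\epsilon m-21\epsilon m\ge(\tfrac12-\epsilon)n.$$
If $u(I)\ge(1-\epsilon)m/2$, then (1) and Lemma 4 give
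$$\ell(G)\le\tfrac{61}{2}m-\tfrac16m+\tfrac16\epsilon m+\tfrac43\le(\tfrac{91}{183}+\epsilon)n.$$
The quotient of the two bounds tends to $182/183$ as $\epsilon\to0$. □

In the two cases we have $\gamma_c(G)\le(\frac12+\epsilon)n$ and $\gamma_c(G)\ge(\frac{92}{183}-\epsilon)n$, respectively. This gives:

**Corollary 7** *Cubic MinCDS has no $\alpha$-approximation algorithm with $\alpha<184/183$, unless P=NP.*

## 7 APX-hardness for Every Degree

For $d\ge4$, unweighted vertices have degree at least 3. They can therefore form a backbone that takes care of connectivity, and Lemma 1 leads to a short proof.

**Theorem 8** *For every $d\ge3$, MaxLeaf and MinCDS are APX-hard in $d$-regular graphs.*

*Proof:* The case $d=3$ is known [4], so let $d\ge4$. We reduce from Maximum Independent Set in cubic graphs, which is APX-hard [1]. Let $\Gamma$ be a cubic graph on $N$ vertices. By taking two disjoint copies we may assume that $4\mid N$. Construct $H$ as follows.

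1. Replace every edge $xy$ of $\Gamma$ by a copy of $K_d$ with one edge $ab$ removed, together with the edges $xa$ and $yb$.
2. Add a connected $(d-2)$-regular graph on $(d-3)N$ vertices, the *backbone*. A circulant graph will do.
3. Join every vertex of $\Gamma$ to $d-3$ backbone vertices, using each backbone vertex once.

The vertices of $\Gamma$ have degree $d$. The other $2p=(5d-6)N/2$ vertices have degree $d-1$, and their number is even.

For an edge $xy$ of $\Gamma$, the set $\{x,y\}$ separates the corresponding copy from the backbone. So the weighted leaves of a spanning tree are independent in $\Gamma$. Conversely, if $J$ is independent in $\Gamma$, then $V(H)\setminus J$ is a connected dominating set of $H$. Thus $\ell(H)$ is the independence number of $\Gamma$, which is at least $N/4$.

By Lemma 1, a spanning tree of $H^*$ with $\ell(H^*)-j$ leaves yields an independent set of size at least $\ell(H)-j$. So does a connected dominating set of size $\gamma_c(H^*)+j$. Since $H^*$ has $O(d^2N)$ vertices, these are L-reductions. □

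## 8 Constructing a Regular Set System

In this section we adapt the reduction of Feige [9]. Beyond the usual gap, we need all sets to have the same size, all elements to have the same frequency, and some set of elements to meet every set exactly once. We also need a small family to leave many elements uncovered, rather than just one.

Feige [9] shows that for some $\eta>0$ it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates at least an $\eta$ fraction of the clauses. Here every clause has three distinct variables, and every variable occurs in exactly five clauses. We call these two kinds of formulas *yes-instances* and *no-instances*.

Given such a formula, take three copies of every clause and five copies of every variable. Join every copy of a clause to all copies of its variables. This gives a 15-regular bipartite graph $\Gamma$ with edge set $E$ and, say, $\nu$ vertices on each side. Fix a perfect matching $P$ of $\Gamma$.

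Every vertex of $\Gamma$ gets ten *labels*. For a variable, these list each truth value five times. For a clause, they list its seven satisfying assignments, where the three with exactly one true literal are listed twice. For an edge $e$ with end $v$, let $\pi_{e,v}:[10]\to\{0,1\}$ give the value that a label of $v$ assigns to the variable of $e$. Each map $\pi_{e,v}$ takes both values exactly five times.

A labeling of $\Gamma$ *satisfies* an edge $e=vv'$ if $\pi_{e,v}$ and $\pi_{e,v'}$ give the same value. For a yes-instance all edges can be satisfied. For a no-instance at most a fraction $1-\eta/3$ can be satisfied, as is seen by choosing one copy of each clause and variable at random.

Raz's parallel repetition theorem [15] now gives an absolute constant $c>0$ with the following property. Choose $j$ edges independently and uniformly. Let one prover label their clause ends, seeing only these, and let another prover do the same for their variable ends. For a no-instance, all $j$ edges are satisfied with probability at most $2^{-cj}$.

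**Parameters** Let $d$ be a sufficiently large constant. Put $k=\lceil\ln d\rceil$ and $h=\lceil C_0\ln k\rceil$, where the absolute constant $C_0\ge9$ is chosen so that $2^{-ch/8}\le k^{-8}$. Define
$$M=\lfloor d/150^h\rfloor-1,\qquad \mu=\frac{33k^3\,300^h}{d},\qquad t=\ln(1/\mu)-3.$$
Then $300^h=(\ln d)^{O(1)}$ and $t=\ln d-O(\ln\ln d)$. For large $d$ we have $1\le t\le k-3$ and $M\ge d/(2\cdot150^h)$.

**Lemma 9** *Let $s=15^hM$, $f=10^h$ and $K=k\nu^h$. One can construct in polynomial time an indexed family $\mathcal S$ of subsets of a set $U$ with the following properties.*

(i) *There are $Ks$ elements and $Kf$ sets. Every set has $s$ elements, and every element lies in $f$ sets. The family is partitioned into $K$ groups of $f$ sets.*

(ii) *There is a given set $W\subseteq U$ of size $K$ that meets every member of $\mathcal S$ exactly once.*

(iii) *For a yes-instance, $U$ can be covered by choosing one set from each group.*

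(iv) *For a no-instance, any family of at most $(t+1)K$ sets leaves at least $\mu|U|/(4k)$ elements uncovered.*

The proof uses two claims. First choose words $c_i\in\{0,1\}^h$, for $i\in\mathbb Z_k$, at pairwise Hamming distance at least $h/4$. A greedy choice works, because a ball of radius $h/4$ has at most $2^{0.82h}$ words and $2^{0.18h}\ge k$.

A *seed* is a tuple $r=(e_1,\dots,e_h)\in E^h$. The *question* to prover $i$ is $q_i(r)=(v_1,\dots,v_h)$, where $v_j$ is the clause end of $e_j$ if $c_i(j)=0$, and the variable end otherwise. Each prover has $\nu^h$ possible questions, and each of them arises from $15^h$ seeds. An *answer* is a tuple $a\in[10]^h$, and we put
$$\pi_{r,i}(a)=\big(\pi_{e_1,v_1}(a_1),\dots,\pi_{e_h,v_h}(a_h)\big)\in\{0,1\}^h.$$
Every word has exactly $5^h$ preimages under $\pi_{r,i}$.

**Claim 1** *Consider a no-instance, let $i\ne i'$, and let $A,A'$ be maps from questions to answers. For a uniform seed $r$, the probability that $\pi_{r,i}(A(q_i(r)))=\pi_{r,i'}(A'(q_{i'}(r)))$ is at most $k^{-8}$.*

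*Proof:* After possibly exchanging $i$ and $i'$, there are at least $h/8$ positions in which $i$ receives the clause end and $i'$ the variable end. Fix the edges in all other positions. Then $A$ and $A'$ give a strategy for the repeated game on the remaining positions, so the probability is at most $2^{-ch/8}$. □

Put $\tau=(t+2)k$, and note that $\tau\le k^2$.

**Claim 2** *There are functions $b_1,\dots,b_M:\{0,1\}^h\to\mathbb Z_k$ with the following property. For every $Z\subseteq\{0,1\}^h$ with $|Z|\le\tau$ and every $g:Z\to\mathbb Z_k$, at least a fraction $\mu/2$ of the pairs $(j,y)\in[M]\times\mathbb Z_k$ satisfy $b_j(z)+y\ne g(z)$ for all $z\in Z$.*

*Proof:* Choose the functions independently and uniformly, and fix $g$. Let $\xi_j$ be the fraction of the values $y$ for which $(j,y)$ satisfies the condition. The $\xi_j$ are independent, lie in $[0,1]$, and have mean at least
$$(1-1/k)^{\tau}\ge e^{-(t+2)k/(k-1)}\ge e^{-t-3}=\mu.$$
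By the Chernoff bound, $\sum_j\xi_j<M\mu/2$ has probability at most $e^{-M\mu/8}$. There are at most $(k+1)^{2^h}$ choices of $(Z,g)$, and
$$M\mu/8\ge2k^3\,2^h>2^h\ln(k+1).$$
So some choice of the functions works for all $(Z,g)$. □

These functions depend only on $d$, so they can be found by exhaustive search.

*Proof of Lemma 9:* Let $U=E^h\times[M]\times\mathbb Z_k$. For every prover $i$, question $q$ to that prover, and answer $a$, define
$$S(i,q,a)=\{(r,j,y)\in U:\ q_i(r)=q,\ \ b_j(\pi_{r,i}(a))+y=i\}.$$
The sets with the same $(i,q)$ form a group.

(i) Such a set has one element for each of $15^h$ seeds and each $j\in[M]$. Now fix an element $(r,j,y)$. Each word $z\in\{0,1\}^h$ determines a prover $i=b_j(z)+y$, and $5^h$ answers $a$ with $\pi_{r,i}(a)=z$. So the element lies in $2^h5^h=f$ sets. The other counts are immediate.

(ii) Take $W=P^h\times\{1\}\times\mathbb Z_k$. For given $(i,q,a)$, exactly one $r\in P^h$ has $q_i(r)=q$, and then exactly one $y$ is suitable.

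(iii) Answer all questions according to a labeling that satisfies every edge, and choose the corresponding sets. For a seed $r$, all provers produce the same word $z$. So $(r,j,y)$ is covered by the set chosen for prover $b_j(z)+y$.

(iv) Let $\mathcal C$ be a family of at most $(t+1)K$ sets. Let $L(i,q)$ be the list of answers $a$ with $S(i,q,a)\in\mathcal C$. Call a seed $r$ *light* if $\sum_i|L(i,q_i(r))|\le\tau$. This sum has mean $|\mathcal C|/\nu^h\le(t+1)k$. By Markov's inequality, a fraction of at least $1/(t+2)\ge1/k$ of the seeds is light.

Two provers $i\ne i'$ *collide* at $r$ if $\pi_{r,i}(a)=\pi_{r,i'}(a')$ for some $a\in L(i,q_i(r))$ and $a'\in L(i',q_{i'}(r))$. Let both provers answer each question with a random member of its list, and arbitrarily if the list is empty. At a light seed where they collide, they agree with probability at least $\tau^{-2}\ge k^{-4}$. By Claim 1, such seeds form a fraction of at most $k^{-4}$ of all seeds. There are fewer than $k^2/2$ pairs of provers. So a fraction of at least $1/k-1/(2k^2)\ge1/(2k)$ of the seeds is light and has no collision.

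For such a seed $r$, the rule $g(\pi_{r,i}(a))=i$, for $a\in L(i,q_i(r))$, defines a function on at most $\tau$ words. The element $(r,j,y)$ is covered by $\mathcal C$ exactly when $b_j(z)+y=g(z)$ for one of these words $z$. By Claim 2, at least a fraction $\mu/2$ of the elements with seed $r$ is uncovered. □

## 9 Conclusion of the Proof for Large Degree

In the incidence graph of $\mathcal S$, the sets have much larger degree than the elements, and only the elements are hard to dominate. We remove this asymmetry by letting every vertex consist of a set and an element.

**Theorem 10** *There is a constant $C$ such that for every sufficiently large fixed $d$, it is NP-hard to distinguish the following two cases for connected bipartite $d$-regular graphs $G$ on $n$ vertices:*
$$\gamma_c(G)\le\frac{n}{d-(\ln d)^C}\qquad\text{and}\qquad\gamma(G)\ge\frac{\ln d-C\ln\ln d}{d}\,n.$$

*Proof:* Take the system of Lemma 9, and put $d'=sf=150^hM$. Then
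$$150^h\le d-d'<2\cdot150^h,\qquad d'\ge d/2.$$
Let $X$ and $Y$ be two copies of $\mathcal S\times U$, so that $|X|=|Y|=K^2d'$ and $n=2K^2d'$. We may assume that $|X|>2d^2+d$, by taking disjoint copies of the formula if necessary. We add edges between $X$ and $Y$ in three steps.

1. Join $(S,x)\in X$ to $(S',x')\in Y$ if $x'\in S$ and $x\in S'$. These *product edges* form a $d'$-regular graph.
2. For a group $\mathcal G$ and an element $w\in W$, call the set $\mathcal G\times\{w\}$, on either side, a *cluster*. List the $2K^2$ clusters alternating between the two sides, and add all missing edges between consecutive clusters. Degrees grow by at most $2f<150^h$, so they remain below $d$.
3. Add further edges to make the graph $d$-regular.

To carry out step 3, join non-adjacent vertices of degree less than $d$ on opposite sides for as long as possible. Suppose that this stops too early. Then some $v\in X$ and $w\in Y$ have degree less than $d$, and every vertex of $X$ of degree less than $d$ is adjacent to $w$. So step 3 has added at least $|X|-d>2d^2$ edges. At most $2d^2$ edges meet $N(v)\cup N(w)$, so some added edge $v'w'$, with $v'\in X$, avoids this set. Replace it by $vw'$ and $v'w$, and continue. The number of edges increases each time, so the process ends with a $d$-regular graph $G$.

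Every vertex $(S',x')$ has a neighbor $(S,w)$ in a cluster: take any $S\ni x'$ and the element $w\in W\cap S'$. The clusters together induce a connected graph, so $G$ is connected.

*Yes-instances.* Let $\mathcal C$ be the cover from Lemma 9(iii), and let $D$ consist of the copies of $\mathcal C\times W$ on both sides. The argument just given, with $S\in\mathcal C$, shows that $D$ is dominating. It contains exactly one vertex of each cluster, so it is connected. Hence
$$\gamma_c(G)\le2K^2=n/d'.$$

*No-instances.* Suppose that $D$ is a dominating set with $|D|\le tn/d'=2tK^2$. The product edges are symmetric in $X$ and $Y$, so we may assume that $|D\cap X|\le tK^2$. For $S'\in\mathcal S$ put
$$\mathcal C(S')=\{S:\ (S,x)\in D\cap X\text{ for some }x\in S'\}.$$
A vertex $(S',x')\in Y$ is joined to $D$ by a product edge exactly when $\mathcal C(S')$ covers $x'$.

Every element lies in $f$ sets, so $\sum_{S'}|\mathcal C(S')|\le ftK^2$. The average of $|\mathcal C(S')|$ is therefore at most $tK$. Hence a fraction of at least $1/(t+1)\ge1/k$ of the sets $S'$ satisfies $|\mathcal C(S')|\le(t+1)K$. By Lemma 9(iv), at least
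$$\frac{\mu}{4k^2}\,|Y|=\frac{33k\,300^h}{4d}\,|Y|$$
vertices of $Y$ have no product edge to $D$.

Each of these vertices belongs to $D$, or is joined to $D$ by an edge from step 2 or 3. The number of such vertices is at most
$$|D|(d-d'+1)\le4tK^2\,150^h\le\frac{8k\,150^h}{d}\,|Y|.$$
This is a contradiction. So $\gamma(G)>tn/d'\ge tn/d$.

Since $d-d'\le(\ln d)^{O(1)}$ and $t=\ln d-O(\ln\ln d)$, the theorem follows. □

**Corollary 11** *Assume P$\ne$NP. There is a constant $C$ such that for all sufficiently large $d$,*
$$1-\frac{\ln d+4}{d}\le\alpha_d\le1-\frac{\ln d-C\ln\ln d}{d}.$$
*Moreover, the infimum of the ratios achievable for MinCDS in $d$-regular graphs lies between $\ln d-C\ln\ln d$ and $\ln d+2$.*

*Proof:* The reduction above separates $\gamma_c(G)\le n/d'$ from $\gamma_c(G)>tn/d'$. This excludes the ratio $t$ for MinCDS. For MaxLeaf it excludes the ratio
$$\frac{1-t/d'}{1-1/d'}=1-\frac{t-1}{d'-1}\le1-\frac{t-1}{d}.$$
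The algorithmic bounds are those of Alon [2] and Ruan et al. [17]. For the former we use $\ell(G)\le n$ and the fact that $(\ln x+4)/x$ decreases for $x\ge1$. □

Together with Theorem 8, this shows that $1-\alpha_d=\Theta(\ln d/d)$ over the whole range $d\ge3$, unless P=NP. It remains open whether the term $\ln\ln d$ in Corollary 11 is necessary, and where $\alpha_3$ lies between $2/3$ and $182/183$.
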